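# Belief-Averaging and Relative Utilitarianism by Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandl (2021) characterized the social welfare function that averages the beliefs of subjective expected utility maximizers and adds their normalized utility functions. We give a short proof of this theorem from Liapounoff's convexity theorem and linear algebra. For suitable pairs of agents with mutually singular beliefs, four applications of independence of redundant acts exchange the agents' preferences, so anonymity forces equal weights. A third agent carries this conclusion over to other pairs, and induction extends it to larger societies. The proof does not use the axiom of no belief imposition, whose necessity Brandl left open.

---

Harsanyi (1955) showed that a Paretian society of expected utility maximizers must combine its members' utility functions linearly. When beliefs differ, the Pareto principle leads to the impossibility result of Mongin (1995). Gilboa, Samet, and Schmeidler (2004) confined the principle to acts on whose distribution everybody agrees, and obtained linear aggregation of both beliefs and utilities. Neither aggregation theorem determines the weights.

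Dhillon and Mertens (1999) determined the weights under risk by comparing different preference profiles. Brandl (2021, Theorem 1) did so under uncertainty. Six axioms imply *belief-averaging and relative utilitarianism*, except at profiles where all utility functions are equal or opposite.

Brandl's proof, the only one we know of, rests on twelve lemmas. It first constructs, for each agent, weights that are functions of that agent's preferences. It then controls their signs, proves that they are continuous, and proves that they are constant. Anonymity enters at the very end. The proof below uses anonymity at the start, and so never has to construct such functions. It needs only five of the six axioms.

**Discussion of the argument.** Consider two agents, one certain that an event $S$ occurs and the other certain that it does not. An act can reward the first on $S$ and the second off $S$, so they have no conflict of interest. Once a best and a worst outcome for each are available, every other outcome is redundant. We may then alter the utilities of the other outcomes without affecting society's weights. We may likewise alter the beliefs, as long as $S$ still separates them. For suitable utility functions, four such alterations turn each agent into the other, and anonymity makes the weights equal.

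Two arbitrary agents do not form such a pair. After an arbitrarily small perturbation, however, there is a third agent who forms such a pair with each of them. Both have the same weight as the third agent, and hence as each other.

Sections 1 and 2 give the model and the axioms, and Section 3 states the results. Section 4 explains why we slightly weaken two of the original axioms. Section 5 describes what we owe to earlier work. The appendix contains the proofs.

## 1 Preferences and Social Welfare Functions

The model is Brandl's. There is a measurable space $(\Omega,\mathcal E)$ of **states**, a measurable space $O$ of **outcomes**, and a finite set $I$ of at least three **agents**. There are at least four outcomes, in the sense that $O$ can be partitioned into four non-empty measurable sets. An **act** is a measurable map $f\colon\Omega\to O$. The act $xEy$ yields $x$ on the event $E$ and $y$ elsewhere.

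A **belief** is a non-atomic, countably additive probability measure on $\mathcal E$. We write $f_*\pi$ for the distribution of $f$ under the belief $\pi$. A **utility function** is a bounded measurable map $O\to\mathbb R$. It is **normalized** if its infimum is 0 and its supremum is 1. All linear algebra on utility functions takes place in the space $V$ of utility functions modulo constants, which has dimension at least 3.

A pair $(\pi,u)$ **represents** the preference relation that ranks acts by $\int u\circ f\,d\pi$. Let $\bar{\mathcal R}$ be the set of these relations. It contains **complete indifference**, represented by $u=0$ and any belief. The other relations form the set $\mathcal R$. Each has a unique representation with $u$ normalized, with which we identify it. The metric on $\mathcal R$ is
$$d\big((\pi,u),(\pi',u')\big)=\sup_f\Big|\int u\circ f\,d\pi-\int u'\circ f\,d\pi'\Big|.$$
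Constant acts and the triangle inequality give
$$\|u-u'\|_\infty\le d\le\|u-u'\|_\infty+\sup_E|\pi(E)-\pi'(E)|.\tag{1}$$

A **profile** is an element $P=(\succcurlyeq_i)_{i\in I}$ of $\bar{\mathcal R}^I$. Agent $i$ is **concerned** if $\succcurlyeq_i$ is an element $(\pi_i,u_i)$ of $\mathcal R$, and $I_P$ is the set of concerned agents. Making $i$ completely indifferent turns $P$ into $P_{\sim i}$. For $K\subseteq I_P$, put
$$\pi_K=\sum_{k\in K}\pi_k,\qquad u_K=\sum_{k\in K}u_k.$$
We call $P$ a **common utility profile** if all agents are concerned and there is a normalized $u$ with $u_i\in\{u,1-u\}$ for all $i$.

A **social welfare function** (SWF) is a map $\Phi\colon\bar{\mathcal R}^I\to\bar{\mathcal R}$. Belief-averaging and relative utilitarianism (**BARU**) assigns to $P$ the relation represented by $\pi_{I_P}/|I_P|$ and $u_{I_P}$. If nobody is concerned, it assigns complete indifference.

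## 2 Axioms for Social Welfare Functions

**Restricted monotonicity.** Let $i\in I_P$, and write $\succcurlyeq$ for $\Phi(P)$ and $\succcurlyeq_{\sim i}$ for $\Phi(P_{\sim i})$. Some belief $\pi_{\sim i}$ representing $\succcurlyeq_{\sim i}$ has the following property. Whenever $f\sim_{\sim i}g$, $f_*\pi_{\sim i}=f_*\pi_i$, and $g_*\pi_{\sim i}=g_*\pi_i$, we have
$$f\succcurlyeq g\iff f\succcurlyeq_i g.$$

For a sub-sigma-algebra $\mathcal E'\subseteq\mathcal E$ and a set $O'\subseteq O$, let $\mathcal A(\mathcal E',O')$ consist of the $\mathcal E'$-measurable acts with values in $O'$. This set is **co-redundant** for $P$ if two conditions hold: every act is unanimously indifferent to one of its members, and the concerned agents' beliefs are non-atomic on $\mathcal E'$. (The belief of an unconcerned agent is arbitrary and plays no role.)

**Independence of redundant acts.** If $\mathcal A(\mathcal E',O')$ is co-redundant for $P$ and $P'$, and the two profiles agree on it, then $\Phi(P)$ and $\Phi(P')$ agree on it.

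**Faithfulness.** If nobody is concerned, society is completely indifferent. If exactly one agent is concerned, society has that agent's preferences.

Write $P^n\to P$ if $I_{P^n}=I_P$ for all $n$ and each concerned agent's preferences converge in the metric $d$.

**Continuity.** If $P^n\to P$ and $\Phi(P)\in\mathcal R$, then $\Phi(P^n)$ eventually lies in $\mathcal R$ and converges to $\Phi(P)$.

**Anonymity.** Permuting the agents' preferences leaves $\Phi(P)$ unchanged.

Every SWF that satisfies Brandl's axioms satisfies these five. Brandl imposes restricted monotonicity for *all* representing beliefs, and continuity also across different sets of concerned agents. The second sentence of faithfulness follows from the first and from Brandl's restricted monotonicity with $\pi_{\sim i}=\pi_i$.

## 3 Characterization of Belief-Averaging and Relative Utilitarianism

Under anonymity, it does not matter which agents hold which preferences. We therefore write $(a,b)$ or $(a,b,c)$ for a profile whose concerned agents have the listed preferences. A pair $(a,b)$ is **non-degenerate** if its beliefs are distinct and its utility functions are linearly independent.

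The first step treats the pairs whose preferences can be exchanged. It does not need continuity.

**Proposition 1.** *Let $\Phi$ satisfy restricted monotonicity, independence of redundant acts, faithfulness, and anonymity. Let $a=(\pi,u)$ and $c=(\tau,w)$ in $\mathcal R$ be such that*

1. *$\pi$ and $\tau$ are mutually singular;*
2. *$u$ and $w$ are constant on the cells of a finite partition of $O$ into at least four non-empty measurable sets;*
3. *$w$ takes only the values 0 and 1, and has the same value on a best cell and a worst cell of $u$.*

*Then $\Phi$ and BARU agree at $(a,c)$.*

The second step compares two given agents with a third.

**Proposition 2.** *If $\Phi$ satisfies the five axioms of Section 2, it agrees with BARU at every non-degenerate pair.*

Induction on the number of concerned agents then gives agreement on a dense set of profiles. Continuity and a short analysis of complete indifference finish the proof.

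**Theorem 1.** *Let $\Phi$ satisfy restricted monotonicity, independence of redundant acts, faithfulness, continuity, and anonymity. Then $\Phi$ agrees with BARU at every profile that is not a common utility profile. At a common utility profile, it agrees with BARU or yields complete indifference.*

**Remark 1 (No belief imposition).** Brandl's sixth axiom says that society does not adopt an agent's belief unless it would hold that belief without the agent. Whether the characterization survives without this axiom is posed as an open question in Brandl (2021, Section 4). Theorem 1 shows that it does.

## 4 Consistency of the Axioms

We weakened two axioms because, read literally, their statements in the arXiv version of Brandl (2021) ask too much at complete indifference.

First, the only neighborhood of complete indifference in Brandl's topology is $\bar{\mathcal R}$. Every neighborhood of the profile in which only $a$ is concerned therefore contains $(a,b)$. Continuity in that topology would force $\Phi(a,b)=a$, and likewise $\Phi(a,b)=b$.

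Second, suppose that the concerned agents have utility functions $u$, $1-u$, and $v$. Without the third agent, BARU yields complete indifference. Restricted monotonicity for all representing beliefs would then make society adopt the third agent's belief, which BARU generally does not do.

Our proof exploits neither feature. In fact, BARU satisfies the five axioms of Section 2, so Theorem 1 is not vacuous:

- Faithfulness and anonymity are immediate, and continuity follows from (1).
- For restricted monotonicity, let $\pi_{\sim i}$ be the average belief of the other concerned agents, or $\pi_i$ if there are none. Society's belief is a mixture of $\pi_{\sim i}$ and $\pi_i$, so it gives $f$ and $g$ their agreed distributions. The expected value of $u_{I_P}-u_i$ is the same for both acts, and $u_i$ decides between them.
- For independence of redundant acts, co-redundancy shows that both profiles have the same concerned agents and that each $u_i$ is still normalized when restricted to $O'$. By uniqueness of representations, $\pi_i|_{\mathcal E'}$ and $u_i|_{O'}$ are the same in both profiles. So are their sums.

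## 5 Related Literature

Lemma 1 below is the two-agent case of the theorem of Gilboa, Samet, and Schmeidler (2004), together with a sign condition, in the form used by Brandl. We include a proof. Lemma 2 locates a group's aggregate from those of two subgroups. This step is familiar from Dhillon (1998), Billot et al. (2005), Baucells and Shapley (2008), and Hamze Bajgiran and Owhadi (2021), and Brandl uses it too.

We take three further devices from Brandl: the repeated halving of events, the use of co-redundant sets built on three outcomes, and the two ways of altering a profile that handle complete indifference in Steps 3 and 4 of the final proof.

Sprumont (2019) and Peitler and Schlag (2026) characterize relative utilitarianism with stronger independence axioms. These disregard any alternative that lies between each agent's best and worst ones. Peitler and Schlag obtain equal weights under risk by combining anonymity with a neutrality property that they derive at special profiles, given at least $2|I|+4$ alternatives.

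Our exchange argument is in the same spirit. What we add is that mutually singular beliefs give the weak independence axiom the force of the stronger ones, and that one auxiliary agent reduces the general case to this one with only four outcomes.

## 6 Discussion

**The role of anonymity.** Brandl's longer route also yields two propositions about SWFs that need not be anonymous. Our argument relies on symmetry and does not recover them.

**Small societies.** The fourth outcome provides room for the exchange, and the third agent provides a standard of comparison. The cases of three outcomes or two agents lie outside Brandl's theorem and outside ours.

## APPENDIX: Proofs

We use the following theorem of Liapounoff (1940): *if $m_1,\dots,m_k$ are finite, non-atomic, countably additive measures on $\mathcal E$, then $\{(m_1(E),\dots,m_k(E)):E\in\mathcal E\}$ is convex.*

It implies that any finitely many beliefs have a **common randomizer**, that is, a measurable $X\colon\Omega\to[0,1]$ that is uniformly distributed under each of them. Indeed, any event can be split into two parts that are equally likely under every one of the beliefs. Split $\Omega$, then split both parts, and so on, and let the $n$th binary digit of $X$ record the $n$th split.

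A **lottery** is a finitely supported distribution on $O$. Every lottery is the distribution, under all of these beliefs at once, of an act that is a function of $X$.

### A Implications of Restricted Monotonicity

In this section, $\Phi$ satisfies restricted monotonicity.

**Lemma 1.** *Let $i\in I_P$. Let $(\pi,u)$ represent $\Phi(P)$, and let $(\pi_{\sim i},u_{\sim i})$ represent $\Phi(P_{\sim i})$, with $\pi_{\sim i}$ as in the axiom.*

*(a) We have $u=\alpha u_{\sim i}+\beta u_i$ in $V$ for some $\alpha,\beta\in\mathbb R$. If $u_i\notin\operatorname{span}(u_{\sim i})$, then $\beta>0$, and hence $u\neq0$.*

*(b) If $u\ne0$ in $V$, then $\pi\in\operatorname{span}(\pi_{\sim i},\pi_i)$.*

*Proof.* (a) Regard elements of $V$ as linear functionals on the vector space of multiples of differences $p-q$ of lotteries. Realize $p$ and $q$ by acts, using a common randomizer for $\pi,\pi_{\sim i},\pi_i$. The axiom then says that $u$ and $u_i$ have the same sign at every point of $\ker u_{\sim i}$. In particular, $u$ vanishes on $\ker u_{\sim i}\cap\ker u_i$, so it is a linear combination of $u_{\sim i}$ and $u_i$. If $u_i\notin\operatorname{span}(u_{\sim i})$, then $u_i$ is positive somewhere on $\ker u_{\sim i}$, which gives $\beta>0$.

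(b) Choose outcomes with $u(x)>u(y)$. If $\pi_{\sim i}(E)=\pi_i(E)=\frac12$, the axiom gives $xEy\sim yEx$, and so $\pi(E)=\frac12$.

The range $Z\subseteq\mathbb R^3$ of $(\pi_{\sim i},\pi_i,\pi)$ is convex, contains 0, and is symmetric about $z=(\frac12,\frac12,\frac12)$. Thus $z$ is interior to $Z$ relative to $\operatorname{span}Z$. If $\pi\notin\operatorname{span}(\pi_{\sim i},\pi_i)$, then every vector orthogonal to $Z$ has third coordinate 0, so $(0,0,1)\in\operatorname{span}Z$. Hence $(\frac12,\frac12,\frac12+\varepsilon)\in Z$ for some $\varepsilon>0$, contrary to the preceding paragraph. ∎

**Lemma 2.** *Let $I_P$ be the disjoint union of $K$, $\{i\}$, and $\{j\}$. Suppose that $u_K,u_i,u_j$ are linearly independent, and that so are $\pi_K,\pi_i,\pi_j$. If $\Phi$ agrees with BARU at $P_{\sim i}$ and $P_{\sim j}$, then it does so at $P$.*

*Proof.* By Lemma 1(a), society's utility function at $P$ is
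$$\alpha(u_K+u_j)+\beta u_i=\alpha'(u_K+u_i)+\beta'u_j$$
with $\beta>0$. Comparing coefficients gives $\alpha=\alpha'=\beta$, so this function is $\beta u_{I_P}\neq0$. By Lemma 1(b), the same comparison applies to beliefs. Society's belief is therefore a multiple of $\pi_{I_P}$, and it has total mass 1. ∎

### B Implications of Independence of Redundant Acts and Anonymity

In this section, $\Phi$ satisfies the four axioms of Proposition 1.

Let $a=(\pi,u)$ and $b=(\rho,v)$ form a non-degenerate pair. By faithfulness and Lemma 1, applied to each of the two agents, $\Phi(a,b)$ is represented by
$$\lambda\pi+(1-\lambda)\rho\qquad\text{and}\qquad\mu u+(1-\mu)v\tag{2}$$
for unique $\lambda\in\mathbb R$ and $\mu\in(0,1)$. We call $(\lambda,\mu)$ the **weights** of the pair. By anonymity, $(b,a)$ has weights $(1-\lambda,1-\mu)$.

**Lemma 3.** *Let $((\pi,u),(\rho,v))$ and $((\pi',u'),(\rho',v'))$ be pairs in $\mathcal R$. Suppose that there are an event $S$ and a set $O'\subseteq O$ such that*

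1. *$\pi(S)=\pi'(S)=1$ and $\rho(S)=\rho'(S)=0$;*
2. *$u=u'$ and $v=v'$ on $O'$;*
3. *$u$ and $v$ each attain both 0 and 1 on $O'$, and the points $(u(x),v(x))$, $x\in O'$, are not collinear.*

*Then both pairs are non-degenerate, and they have the same weights.*

*Proof.* Non-degeneracy is immediate. Let $(\lambda,\mu)$ and $(\lambda',\mu')$ be the weights. Take a common randomizer $X$ for the four beliefs, let $\mathcal E'$ be generated by $S$ and $X$, and put $\mathcal A'=\mathcal A(\mathcal E',O')$.

Every event in $\mathcal E'$ has the form $(S\cap X^{-1}B)\cup(S^c\cap X^{-1}B')$ with $B,B'$ Borel. Both $\pi$ and $\pi'$ assign it the Lebesgue measure of $B$, and both $\rho$ and $\rho'$ assign it that of $B'$. So the beliefs are non-atomic on $\mathcal E'$, and the two profiles agree on $\mathcal A'$.

In either profile, an act in $\mathcal A'$ can give the agents any pair of expected utilities in $[0,1]^2$. On $S$, use $X$ to randomize between a best and a worst outcome for the first agent. Off $S$, do the same for the second. Hence $\mathcal A'$ is co-redundant for both profiles, and the two social preferences agree on it.

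By (2), $X$ is uniform under both social beliefs. So $\mu u+(1-\mu)v$ and $\mu'u+(1-\mu')v$ rank the lotteries on $O'$ alike, and are positive affine transformations of each other on $O'$. Non-collinearity gives $\mu=\mu'$. It also provides $x,y\in O'$ between which society is not indifferent.

The social beliefs give $S$ the probabilities $\lambda$ and $\lambda'$, and both give $E=\{X\le\lambda\}$ the probability $\lambda$. The first society is indifferent between $xSy$ and $xEy$. Hence so is the second, and $\lambda'=\lambda$. ∎

*Proof of Proposition 1.* Partition $\Omega$ into events $S_1,S_2,S_3$ with $\pi(S_1)=\pi(S_2)=\frac12$ and $\tau(S_3)=1$. Let $\pi^k=\pi(\,\cdot\mid S_k)$ for $k=1,2$.

Suppose first that the common value in condition 3 is 0. Then $(u,w)$ takes the values $(0,0)$, $(1,0)$, and $(t,1)$ on three cells $C_1,C_2,C_3$, for some $t\in[0,1]$. Let $D$ be the union of the other cells, which is non-empty. Each row of the following table defines a pair of preferences by giving its two beliefs and the values of its two utility functions.

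| Row | Beliefs | $C_1$ | $C_2$ | $C_3$ | $D$ |
|---|---|---|---|---|---|
| 0 | $(\pi,\tau)$ | $(0,0)$ | $(1,0)$ | $(t,1)$ | $(u,w)$ |
| 1 | $(\pi^1,\tau)$ | $(0,0)$ | $(1,0)$ | $(t,1)$ | $(0,1)$ |
| 2 | $(\pi^1,\pi^2)$ | $(0,0)$ | $(1,0)$ | $(1,t)$ | $(0,1)$ |
| 3 | $(\tau,\pi^2)$ | $(0,0)$ | $(0,1)$ | $(1,t)$ | $(0,1)$ |
| 4 | $(\tau,\pi)$ | $(0,0)$ | $(0,1)$ | $(1,t)$ | $(w,u)$ |

Lemma 3 applies to any two consecutive rows. For the four steps, take $S$ to be $S_1\cup S_2$, $S_1$, $S_1\cup S_3$, and $S_3$. Take $O'$ to be the complement of $D$, $C_3$, $C_2$, and $D$, respectively. Each time, the three retained columns contain non-collinear points with a 0 and a 1 in each coordinate.

Row 0 is $(a,c)$ and row 4 is $(c,a)$. So the weights of $(a,c)$ satisfy $(\lambda,\mu)=(1-\lambda,1-\mu)$, and both equal $\frac12$.

If the common value in condition 3 is 1, then $(u,w)$ takes the values $(1,1)$, $(0,1)$, and $(1-t,0)$ on three cells, for some $t\in[0,1]$. Replace every numerical entry $(p,q)$ of the table by $(1-p,1-q)$, and the same argument applies. ∎

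### C Implications of Continuity

In this section, $\Phi$ satisfies all five axioms. Since BARU is also continuous and limits in $\mathcal R$ are unique, we have the following.

$(*)$ *Suppose that $P^n\to P$, that $\Phi$ and BARU agree at every $P^n$, and that neither yields complete indifference at $P$. Then they agree at $P$.*

*Proof of Proposition 2.* Let $a=(\pi,u)$ and $b=(\rho,v)$ form a non-degenerate pair. By (2), neither $\Phi$ nor BARU yields complete indifference there. By $(*)$ and (1), it suffices to prove agreement after arbitrarily small changes to $a$ and $b$. We use these changes to make room for a third agent $c=(\tau,w)$.

Choose an event $N$ with $\pi(N)=\rho(N)=\varepsilon>0$, and let $\tau=\pi(\,\cdot\mid N)$. Replace $\pi$ and $\rho$ by their conditionals on $N^c$. For small $\varepsilon$, they remain distinct. Both are now singular to $\tau$, so $\pi,\rho,\tau$ are linearly independent.

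Next, approximate $u$ and $v$ uniformly by normalized functions that are constant on the cells of a common finite measurable partition with at least four cells, and that take different values on different cells. Draw an edge between the best and the worst cell of $u$, and likewise for $v$. A graph with at least four vertices and at most two edges is disconnected. Let $w$ be the indicator function of one of its components.

The functions that are constant on cells form a subspace of $V$ of dimension at least 3. So a further small change to $u$ and $v$ within this subspace, followed by normalization, makes $u,v,w$ linearly independent. It leaves the best and worst cells in place.

By Proposition 1, $\Phi$ agrees with BARU at $(a,c)$ and $(b,c)$. By Lemma 2, it does so at $(a,b,c)$. Let $(\lambda,\mu)$ be the weights of $(a,b)$. Lemma 1, applied to the third agent, gives
$$u+v+w\in\operatorname{span}\big(\mu u+(1-\mu)v,\ w\big),\qquad \pi+\rho+\tau\in\operatorname{span}\big(\lambda\pi+(1-\lambda)\rho,\ \tau\big).$$
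Linear independence yields $\mu=\lambda=\frac12$. ∎

*Proof of Theorem 1.* Order the agents. Call a profile **generic** if the concerned agents' beliefs are linearly independent and
$$u_j\notin\operatorname{span}(u_K,u_L)$$
for every concerned agent $j$ and all sets $K,L$ of concerned agents preceding $j$. If $P$ is generic, so is every $P_{\sim i}$.

**Step 1.** *$\Phi$ agrees with BARU at every generic profile $P$.*

We use induction on $|I_P|$. Faithfulness and Proposition 2 cover $|I_P|\le2$. Otherwise, let $i<j$ be the last two concerned agents, and let $K$ consist of the others. Genericity, applied to the last member of $K$, to $i$, and to $j$, gives $u_K\ne0$, $u_i\notin\operatorname{span}(u_K)$, and $u_j\notin\operatorname{span}(u_K,u_i)$. The measures $\pi_K,\pi_i,\pi_j$ are also linearly independent. So Lemma 2 applies.

**Step 2.** *$\Phi$ and BARU agree wherever neither yields complete indifference.*

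By $(*)$, it suffices to approximate every profile by generic ones. Perturb the concerned agents in order. Each utility function must avoid finitely many proper subspaces of $V$. An arbitrarily small change achieves this, and normalization preserves it.

Each belief must avoid the span of the earlier ones. Some belief lies outside that span, since conditioning a belief on disjoint events produces arbitrarily many linearly independent beliefs. If necessary, mix in a small amount of it.

**Step 3.** *If BARU yields complete indifference at $P$, so does $\Phi$.*

Suppose that $u_{I_P}=0$ in $V$ but $\Phi(P)=(\pi,u)\in\mathcal R$. By faithfulness, some agent $i$ is concerned. Partition $O$ into four non-empty measurable cells. On one of them $u_i$ has supremum 1, and on one it has infimum 0. Let $C$ be one of the remaining cells, of which there are at least two.

Change $u_i$ slightly on $C$ alone, keeping its values in $[0,1]$. This gives normalized functions $u_i^n\ne u_i$ and profiles $P^n\to P$. In $V$, the sum of the utility functions at $P^n$ is $u_i^n-u_i$, which is non-constant and vanishes off $C$. By continuity, $\Phi(P^n)\in\mathcal R$ for large $n$. By Step 2, its utility function is then constant off $C$. By continuity and (1), $u$ is constant off $C$ as well.

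This holds for two different cells $C$. Their complements overlap and cover $O$, so $u$ is constant, a contradiction.

**Step 4.** *If $\Phi$ and BARU disagree at $P$, then $\Phi(P)$ is complete indifference and $P$ is a common utility profile.*

By Steps 2 and 3, $\Phi(P)$ is complete indifference and $s=u_{I_P}$ is non-zero in $V$.

Suppose that some agent is unconcerned. Give that agent any belief and a normalized utility function $w\notin\operatorname{span}(s)$. At the new profile, $\Phi$ has utility function $w$ by Lemma 1(a), while BARU has $s+w$. These are non-zero and not proportional, which contradicts Step 2. Hence $\Phi$ and BARU can disagree only at profiles where everybody is concerned.

In particular, they agree at every $P_{\sim i}$, where society's utility function is therefore $s-u_i$. Since $\Phi(P)$ is complete indifference, Lemma 1(a) gives $u_i\in\operatorname{span}(s-u_i)$. As $u_i\neq0$, it follows that $s$ is a multiple of $u_i$. This holds for every $i$, and $s\ne0$, so all the $u_i$ lie on one line in $V$. Being normalized, any two of them are equal or sum to 1. Thus $P$ is a common utility profile. ∎
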